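# Simple abelian Galois extensions by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Kochetov described and classified the simple, not necessarily commutative, $G$-Galois extensions of an arbitrary field, for a finite abelian group $G$. We give a short proof of their theorem from linear algebra and three textbook facts about fields. It uses no Brauer groups, no Hopf–Galois theory and no structure theory of simple algebras, not even the Skolem–Noether theorem.

## 1. Introduction

Throughout, $F$ is a field and $G$ is a finite abelian group with identity $e$. Algebras are nonzero, associative, unital and finite-dimensional over $F$. A *$G$-algebra* is an algebra on which $G$ acts by $F$-algebra automorphisms. A $G$-algebra $A$ is a *$G$-Galois extension of $F$* if the map

$$
\Phi_A:\ \bigoplus_{g\in G}Ag\longrightarrow \operatorname{End}_F(A),\qquad \sum_g a_g\,g\longmapsto\Big(x\mapsto\sum_g a_g\,g(x)\Big)
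$$

is bijective. Comparing dimensions then gives $\dim_FA=|G|$.

The definition in [EK] also requires that the action be faithful and that $A^G=F$. Both conditions are automatic. Faithfulness follows from the injectivity of $\Phi_A$. If $a\in A^G$, then right multiplication by $a$ commutes with the image $\operatorname{End}_F(A)$ of $\Phi_A$, so it is a scalar and $a\in F$.

The main theorem of Elduque and Kochetov [EK, Theorem 4.4] identifies the simple $G$-Galois extensions with certain twisted group algebras. Its corollary [EK, Corollary 4.5] classifies them up to isomorphism. These are Theorems 1 and 2 below.

### Previous proofs

Over algebraically closed fields the classification is due to Movshev [M] and Davydov [Da]. For Galois algebras over commutative rings, Kanzaki [K] proved the decomposition $A=\bigoplus_g J_g$, where

$$
J_g=\{u\in A:\ ub=g(b)u\ \text{ for all } b\in A\}.
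$$

This is now also called the Miyashita–Ulbrich grading. DeMeyer [D1, D2] showed that a Galois algebra without nontrivial central idempotents is Galois over its centre, and that a central Galois algebra with inner group is a twisted group algebra.

Elduque and Kochetov obtain their theorem through the graded Brauer group. They realize the extension as a centralizer in a graded-division algebra.

The most direct earlier treatment I know is that of Galindo and Medina [GM, §§4–5], which covers all finite groups. For abelian groups, their data are the data $(\tau,f_k)$ used below. They describe isomorphism by an equivalence relation on these data, whereas Theorem 2 gives a normal form.

### What is new

The statements are known, and the contribution is the proof. The table lists the tools used at each main step.

| Step | [EK] | [GM] | This paper |
|---|---|---|---|
| A simple extension is a twisted group algebra | Picco–Platzeck sequence [PP], graded Wedderburn theorem, structure of graded-division algebras, double centralizer theorem | Miyashita–Ulbrich action, description of all bimodules over a central simple algebra | One expansion and a dimension count |
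| The model is simple | Simplicity criterion for graded-simple algebras | Twisted Maschke theorem, structure of semisimple algebras | A shortest element of an ideal |
| The model is Galois | Computation of the fixed ring, reduction to homogeneous components, Dedekind's lemma | $A\otimes_LA^{\mathrm{op}}\cong\operatorname{End}_L(A)$, transitivity theorem for Hopf–Galois extensions | Dedekind's lemma |

The main point is the first row. One must show that every element of $G$ that fixes the centre pointwise acts as an inner automorphism. No theorem about central simple algebras is needed for this: if one such element were not inner, the spaces $J_g$ would be too small to span $A$. We also prove Theorem 2 in the direction from parameters to algebras, which reduces it to one change-of-basis formula.

Some ideas are borrowed. The spaces $J_g$ are Kanzaki's, and the expansion (4) below is a form of the identity that characterizes the Miyashita–Ulbrich action. The characters $\chi_g$ in §4, and the device in §5 of correcting an isomorphism by an element of $G$, come from [EK]. No result of these papers is assumed.

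For Theorems 1 and 2 we quote only the following facts [L, Chapter VI, §§1, 4, 10].

* **Artin's theorem.** If $H$ is a finite group of automorphisms of a field $L$, then $L/L^H$ is Galois with group $H$ and degree $|H|$.
* **Dedekind's lemma.** Distinct homomorphisms from a group to $L^\times$ are linearly independent over the field $L$.
* **Hilbert's Theorem 90.** If $L/F$ is a finite Galois field extension, then $H^1(\operatorname{Gal}(L/F),L^\times)=1$.

## 2. Notation and statements

Let $L/F$ be a finite Galois field extension, and let $\theta:G\to\operatorname{Gal}(L/F)$ be a surjective homomorphism with kernel $K$. Write $g(l)$ for $\theta(g)(l)$, and put $\widehat K=\operatorname{Hom}(K,F^\times)$.

**One-cocycles.** Let $Z^1$ be the group of maps $c:G\to L^\times$ with $c(gg')=c(g)\,g(c(g'))$. For $l\in L^\times$ put $(dl)(g)=g(l)/l$. The homomorphism $d$ has kernel $F^\times$, so it identifies $L^\times/F^\times$ with $B^1=d(L^\times)$. Put $H^1=H^1(G,L^\times)=Z^1/B^1$.

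Restriction to $K$ defines an injective homomorphism

$$
\operatorname{res}:H^1\longrightarrow\widehat K .
$$

Indeed, for $c\in Z^1$, $g\in G$ and $k\in K$ we have

$$
c(g)\,g(c(k))=c(gk)=c(kg)=c(k)\,c(g).
$$

So $c|_K$ is a homomorphism with values in $F^\times$, and it is trivial when $c\in B^1$. If $c|_K=1$, the same identity shows that $c$ factors through $G/K$, and then $c\in B^1$ by Hilbert 90.

It follows that $|H^1|\le|\widehat K|\le|K|$. Writing $K$ as a product of cyclic groups shows that $|\widehat K|=|K|$ exactly when $F$ contains a primitive root of unity of order $\exp K$.

**Twisted group algebras.** Let $\tau\in Z^2(K,L^\times)$, where $K$ acts trivially. The $L$-algebra $L^\tau K$ has a basis of units $X_k$ ($k\in K$) with $X_hX_k=\tau(h,k)X_{hk}$. We identify $L$ with $L\cdot1=LX_e$. The commutators

$$
\beta(h,k)=X_hX_kX_h^{-1}X_k^{-1}=\tau(h,k)\,\tau(k,h)^{-1}
$$

are central, so $\beta$ is an alternating bicharacter. It is *nondegenerate* if $\beta(\cdot,k)=1$ only for $k=e$.

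**Admissible triples.** Call $(L,\theta,\tau)$ *admissible* if it satisfies the three conditions of [EK]:

* **(i)** $|H^1|=|K|$. By the above, this is equivalent to saying that $F$ contains a primitive root of unity of order $\exp K$ and $\operatorname{res}$ is bijective.
* **(ii)** The bicharacter $\beta$, whose values lie in $F^\times$ by (i), is nondegenerate.
* **(iii)** The isomorphism $f:K\to H^1$ defined by $\operatorname{res}f(k)=\beta(\cdot,k)$ satisfies $\delta(f)=\pi_*[\tau]$ in $H^2(K,L^\times/F^\times)=H^2(K,B^1)$.

Here $\pi_*[\tau]$ is the class of $(h,k)\mapsto d(\tau(h,k))$. The connecting homomorphism $\delta$ sends $f$ to the class of $(h,k)\mapsto f_hf_kf_{hk}^{-1}$, where $f_k\in Z^1$ is any representative of $f(k)$. Changing the representatives multiplies this last cocycle by an arbitrary coboundary. So **(iii) says exactly that the representatives can be chosen to satisfy**

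$$
f_hf_k=d(\tau(h,k))\,f_{hk}\qquad(h,k\in K).\tag{1}
$$

**Theorem 1** (Elduque–Kochetov).

**(a)** *Every simple $G$-Galois extension of $F$ is isomorphic, as a $G$-algebra, to $L^\tau K$ with the action*

$$
g(lX_k)=g(l)\,f_k(g)\,X_k\qquad(g\in G,\ l\in L,\ k\in K),\tag{2}
$$

*for some admissible triple $(L,\theta,\tau)$ and some representatives $f_k$ of $f(k)$ satisfying (1).*

**(b)** *Conversely, for every admissible triple and every choice of representatives satisfying (1), formula (2) makes $L^\tau K$ a simple $G$-Galois extension of $F$, with centre $L$.*

For the classification, fix an algebraic closure $\overline F$. Let $\mathfrak Z$ be the set of pairs $(L,\theta)$ as above, with $L\subset\overline F$, such that $K$ has a nondegenerate alternating bicharacter with values in $F^\times$ and every $\lambda\in\widehat K$ extends to an element of $Z^1$. These pairs satisfy (i), since $K$ embeds in $\widehat K$ and $\operatorname{res}$ is onto. For each pair and each $\lambda\in\widehat K$, fix one extension $\widetilde\lambda\in Z^1$.

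Let $\mathfrak T$ be the set of triples $(L,\theta,\xi)$ with

$$
(L,\theta)\in\mathfrak Z,\qquad \xi=\tau B^2(K,F^\times)\in Z^2(K,L^\times)/B^2(K,F^\times),
$$

such that $\beta$ is nondegenerate and the cocycles $f_k=\widetilde{\beta(\cdot,k)}$ satisfy (1). These conditions depend only on $\xi$, because elements of $B^2(K,F^\times)$ are symmetric and take values in $\ker d$. Write $C(L,\theta,\tau)$ for $L^\tau K$ with the action (2) given by these $f_k$.

**Theorem 2** (Elduque–Kochetov). *The assignment $(L,\theta,\xi)\mapsto C(L,\theta,\tau)$ induces a bijection from $\mathfrak T$ onto the set of isomorphism classes of simple $G$-Galois extensions of $F$.*

The inverse of this bijection is the map called $\Psi$ in [EK].

**What the equations mean.** Let $f_k:G\to L^\times$ be arbitrary functions, and define $F$-linear bijections of $L^\tau K$ by (2). Evaluating on the elements $lX_k$ gives three equivalences:

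$$
\begin{aligned}
g(g'(x))=(gg')(x)\ \text{ for all } g,g',x
&\iff f_k\in Z^1\text{ for all }k,\\
g(xy)=g(x)g(y)\ \text{ for all } g,x,y
&\iff \text{(1) holds},\\
h(x)=X_hxX_h^{-1}\ \text{ for all } h\in K\text{ and all }x
&\iff f_k|_K=\beta(\cdot,k)\text{ for all }k.
\end{aligned}\tag{3}
$$

## 3. Proof of Theorem 1(a)

Let $A$ be a simple $G$-Galois extension. Its centre $L$ is a $G$-stable field with $L^G=F$. Let $\theta$ be the action of $G$ on $L$, and let $K$ be its kernel. By Artin's theorem, $L/F$ is Galois with group $G/K$. Since $\dim_FA=|G|$, we get

$$
\dim_LA=|K|.
$$

*The spaces $J_g$ span $A$.* Let $a\in A$. Since $\Phi_A$ is surjective, right multiplication by $a$ has an expansion

$$
xa=\sum_{g\in G}a_g\,g^{-1}(x)\qquad(x\in A).\tag{4}
$$

Expand both sides of $(bx)a=b(xa)$ by (4). Since $\Phi_A$ is injective, we may compare the coefficients of $g^{-1}(x)$. This gives $a_g\,g^{-1}(b)=b\,a_g$ for all $b\in A$, that is, $a_g\in J_g$. Putting $x=1$ in (4) gives $a=\sum_ga_g$.

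*The count.* Suppose $0\ne u\in J_g$. Then $uA=Au$ is a nonzero two-sided ideal, so it equals $A$. Hence $u$ is a unit and $g$ is conjugation by $u$. In particular $g\in K$. For any $v\in J_g$ the element $u^{-1}v$ is central, so $J_g=Lu$.

Thus the $L$-space $A$, of dimension $|K|$, is the sum of the $|K|$ subspaces $J_k$ ($k\in K$), each of dimension at most one. Therefore every $J_k$ is a line $LX_k$, and the $X_k$ form a basis of $A$.

*Reading off the data.* Since $X_hX_k$ is a unit in $J_{hk}$, we have $A=L^\tau K$, where $\tau$ is a cocycle by associativity. Since $G$ is abelian, $g(J_k)=J_{gkg^{-1}}=J_k$. So the action has the form (2) for some functions $f_k$. The three left-hand statements of (3) hold. Hence $f_k\in Z^1$, equation (1) holds, and $\operatorname{res}[f_k]=\beta(\cdot,k)$.

If $\beta(\cdot,k)=1$, then $X_k$ is central, so $k$ acts trivially and $k=e$. Thus $\beta$ is nondegenerate, and the $|K|$ classes $[f_k]$ are distinct. Since $|H^1|\le|K|$, this proves (i) and (ii). Finally, $f(k)=[f_k]$, so (1) gives (iii). ∎

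## 4. Proof of Theorem 1(b)

Let $A=L^\tau K$. By (3), formula (2) makes $A$ a $G$-algebra in which each $h\in K$ acts as conjugation by $X_h$. The action is faithful: an element $g$ acting trivially lies in $K$ and satisfies $\beta(g,\cdot)=1$, so $g=e$.

*$A$ is simple with centre $L$.* Conjugation by $X_h$ multiplies $X_k$ by $\beta(h,k)$, so by nondegeneracy the centre is $LX_e=L$. In a nonzero ideal, choose $a\ne0$ with as few nonzero coordinates as possible. Suppose that two different basis elements $X_k$ and $X_{k'}$ occur in $a$, and choose $h$ with $\beta(h,k)\ne\beta(h,k')$. Then

$$
X_haX_h^{-1}-\beta(h,k)\,a
$$

is a nonzero element of the ideal with fewer nonzero coordinates, a contradiction. So $a=lX_k$ is a unit, and the ideal is $A$.

*$A$ is Galois.* The elements $lX_k$ with $l\in L^\times$ form a group $U$ that spans $A$ over $F$. By (2), for $u\in U$ we have $g(u)=\chi_g(u)\,u$ with $\chi_g(u)\in L^\times$. Each $\chi_g:U\to L^\times$ is a homomorphism because $L$ is central. The $\chi_g$ are distinct because the action is faithful.

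Suppose that $\sum_ga_g\,g\in\ker\Phi_A$. Evaluating at $u\in U$ and cancelling $u$ on the right gives

$$
\sum_{g\in G}\chi_g(u)\,a_g=0\qquad(u\in U).
$$

Dedekind's lemma, applied to each $L$-coordinate, shows that all $a_g$ are zero. So $\Phi_A$ is injective. Since $\dim_FA=[L:F]\,|K|=|G|$, it is bijective. ∎

## 5. Proof of Theorem 2

Replacing the basis $X_k$ by $l_kX_k$, with $l_k\in L^\times$, leaves $\beta$ unchanged, preserves (1), and has the effect

$$
\tau(h,k)\longmapsto l_hl_kl_{hk}^{-1}\,\tau(h,k),\qquad f_k\longmapsto(dl_k)\,f_k.\tag{5}
$$

*The map is well defined.* Each $C(L,\theta,\tau)$ is a simple $G$-Galois extension by Theorem 1(b). Taking $l_k\in F^\times$ in (5) shows that its isomorphism class depends only on $(L,\theta,\xi)$.

*It is surjective.* Present a given extension as in Theorem 1(a), and identify $L$ with a subfield of $\overline F$. Then $(L,\theta)\in\mathfrak Z$ by (i) and (ii). Since $\operatorname{res}$ is injective, $f_k$ and $\widetilde{\beta(\cdot,k)}$ differ by a coboundary. A change of basis (5) makes them equal.

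*It is injective.* Let $\psi:C(L,\theta,\tau)\to C(L',\theta',\tau')$ be an isomorphism of $G$-algebras. It maps the centre $L$ onto the centre $L'$. Both are normal extensions of $F$ inside $\overline F$, so $L=L'$ and $\psi|_L=\theta(g)$ for some $g\in G$. Since $G$ is abelian, $g$ acts as an automorphism of $G$-algebras. Replacing $\psi$ by $\psi\circ g^{-1}$, we may therefore assume that $\psi$ is $L$-linear. Equivariance then gives $\theta=\theta'$.

Conjugation by $\psi(X_k)$ and conjugation by $X'_k$ both give the action of $k$. Hence $\psi(X_k)=l_kX'_k$ with $l_k\in L^\times$, and $(\tau,f_k)$ arises from $(\tau',f'_k)$ by (5). In particular $\beta=\beta'$, so

$$
f_k=\widetilde{\beta(\cdot,k)}=f'_k .
$$

Now (5) forces $dl_k=1$, that is, $l_k\in F^\times$. Hence $\tau\in\tau'B^2(K,F^\times)$. ∎

## 6. Complement: extensions that are not simple

For completeness we prove the known reduction to the simple case ([Da], [GM, §3], [EK, §§3–4]). It was not used above.

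Let $T\le G$ and let $C$ be a $T$-algebra. Let $\operatorname{Ind}_T^GC$ be the algebra of maps $\varphi:G\to C$ with $\varphi(tg)=t(\varphi(g))$ for all $t\in T$ and $g\in G$. The operations are pointwise, and the action is $(g'\varphi)(g)=\varphi(gg')$.

**Proposition 3.** *Up to isomorphism, the $G$-Galois extensions of $F$ are exactly the algebras $\operatorname{Ind}_T^GC$ with $T\le G$ and $C$ a simple $T$-Galois extension of $F$.*

*Proof.* First let $A=\operatorname{Ind}_T^GC$ for any $T$-algebra $C$. Identify $C$ with the ideal of maps supported on $T$. Then $A$ is the direct sum of the ideals $C_i=g_i(C)$, where the $g_i$ are coset representatives for $T$. The map $\Phi_A$ is the direct sum, over all pairs $(i,j)$, of the maps

$$
\bigoplus_{t\in T}C_i\,(g_itg_j^{-1})\longrightarrow\operatorname{Hom}_F(C_j,C_i),\qquad g_i(c)\,(g_itg_j^{-1})\longmapsto g_i\circ\Phi_C(c\,t)\circ g_j^{-1}.
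$$

So $A$ is $G$-Galois if and only if $C$ is $T$-Galois.

Now let $A$ be any $G$-Galois extension. Choose a maximal two-sided ideal $M$ and let $T$ be its stabilizer. Then $C=A/M$ is a simple $T$-algebra. Consider the homomorphism of $G$-algebras

$$
A\longrightarrow\operatorname{Ind}_T^GC,\qquad a\longmapsto\big(g\mapsto g(a)+M\big).
$$

It is surjective by the Chinese remainder theorem, applied to the distinct maximal ideals $g_i^{-1}(M)$. Its kernel is a proper $G$-stable ideal. The kernel is therefore stable under the image $\operatorname{End}_F(A)$ of $\Phi_A$, and so it is zero. By the first paragraph, $C$ is $T$-Galois. ∎
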